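# The functional dimension of ReLU networks from one explicit sawtooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigsby, Lindsey, Meyerhoff and Wu proved that the functional dimension of a ReLU network is at most the number of parameters minus the number of hidden neurons, and that every narrowing architecture attains this bound. We give a short, self-contained proof. It works whenever all hidden layers have width at least two. The bound is attained by an explicit sawtooth network with integer parameters and rank-one weight matrices. The verification uses only the chain rule and a triangular basis.

## 1. The theorem

Let $\sigma(t)=\max(t,0)$, applied coordinatewise. Fix an architecture $(n_0,\dots,n_m)$ of positive integers, with $m\ge1$. A parameter $\theta=(W^l,b^l)_{l=1}^m$, with $W^l\in\mathbb R^{n_l\times n_{l-1}}$ and $b^l\in\mathbb R^{n_l}$, defines

$$h^0=x,\qquad z^l=W^lh^{l-1}+b^l,\qquad h^l=\sigma(z^l),\qquad f(\theta,x)=h^m .$$

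The coordinates $z^l_j$ are the *preactivations*, and layers $1,\dots,m-1$ are *hidden*. As in [GLMW], the output layer also carries a ReLU.

An input $x$ is *smooth for $\theta$* if $f$ is $C^\infty$ near $(\theta,x)$. For a finite set $Z$ of inputs, put $E_Z(\theta)=(f(\theta,x))_{x\in Z}$, and let $\mathbf JE_Z$ be its Jacobian with respect to $\theta$. If $\theta$ has at least one smooth input, its *functional dimension* is

$$\dim_{\rm fun}(\theta)=\max\{\operatorname{rank}\mathbf JE_Z(\theta): Z\text{ is a finite set of inputs smooth for }\theta\}.$$

The functional dimension of the architecture is the maximum over all such $\theta$. Set

$$d=n_m+\sum_{l=1}^m n_{l-1}n_l .$$

Thus $d$ counts all parameters except the hidden biases.

**Theorem.**

1. *For every architecture and every $\theta$ that has a smooth input, $\dim_{\rm fun}(\theta)\le d$.*
2. *If $n_1,\dots,n_{m-1}\ge2$, then the parameter $\theta^*$ given by formula (1) below has $\dim_{\rm fun}(\theta^*)=d$.*

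*In particular, every narrowing architecture $n_0>n_1>\dots>n_m$ has functional dimension exactly $d$.*

### Previous results

Part 1 and the narrowing case are Theorems 7.1 and 8.11 of Grigsby, Lindsey, Meyerhoff and Wu [GLMW]. They prove tightness by prepending one layer at a time. At each step they show that a suitable layer exists, reconstruct it from function values, and compute a block Jacobian (their Lemmas 8.2, 8.3, 8.5 and 8.10, Theorem 8.7 and Proposition 9.7).

A second route goes through *identifiability*, the recovery of a parameter from its function up to scaling and permutation. Phuong and Lampert [PL] treated non-increasing widths. Grigsby, Lindsey and Rolnick [GLR], building on [RK], treated layers at least as wide as the input. Grillo and Montúfar [GM] obtained an open set of identifiable parameters, and hence dimension $d$, whenever the input and hidden widths are at least two. They develop an identifiability criterion using weighted polyhedral complexes and then construct parameters that satisfy it.

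Most recently, Deng, Shen and Xiong [DSX] proved that $d$ is the sharp covering-number exponent for networks with a scalar affine output, hidden widths at least two and any input width. Their framework also covers convolutional and residual networks. Their argument uses parameters of maximal rank, so the case $n_0=1$ with scalar output should be credited to them. I have not compared the construction below line by line with those in [GM] and [DSX].

### What is new

The contribution is the proof and its explicit witness, rather than the value $d$. One closed formula serves all the architectures in part 2. The lower bound needs no generic choice, perturbation, polyhedral complex or reconstruction of the network.

The constructions in [GLR, GM] must make the zero sets of neurons in adjacent layers intersect transversally. In our network, on the unit cube, these zero sets are parallel and **pairwise disjoint**. Each neuron can therefore be examined on its own, by a computation in one variable. We do not prove the stronger identifiability or covering-number statements of the papers above.

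Three ingredients are borrowed. The upper bound is the scaling argument of [GLMW], written infinitesimally. Composed sawtooth functions are familiar from work on the benefits of depth [MPCB, T]. Studying a neuron at inputs where it alone switches is standard in reverse engineering [RK, CJM].

## 2. The upper bound

Let $Z$ be a finite set of inputs smooth for $\theta$. Then $E_Z$ is smooth on an open neighbourhood $U$ of $\theta$.

Take a hidden neuron with bias $b$. Multiplying $b$ and the incoming weights by $\lambda>0$, and dividing the outgoing weights by $\lambda$, does not change $E_Z$. Differentiating at $\lambda=1$ gives, throughout $U$,

$$b\,\frac{\partial E_Z}{\partial b}=\sum_{w\text{ outgoing}}w\,\frac{\partial E_Z}{\partial w}-\sum_{w\text{ incoming}}w\,\frac{\partial E_Z}{\partial w}.$$

Wherever all hidden biases are nonzero, their columns in $\mathbf JE_Z$ are thus combinations of the other $d$ columns. So all minors of order $d+1$ vanish on a dense subset of $U$. By continuity they vanish at $\theta$. This proves part 1. ∎

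## 3. The sawtooth network

From now on all hidden widths are at least two.

**One layer.** For a hidden layer $l$ and $s\in\mathbb R$, write $n=n_l$ and $t=(n+1)s$, and define

$$\gamma_l(s)=\big(\sigma(1-t),\ \sigma(t-2),\ \dots,\ \sigma(t-n)\big)\in\mathbb R^n .$$

Let $a_l\in\mathbb R^n$ consist of the first $n$ terms of $1,1,-2,2,-2,2,\dots$, and put

$$g_l(s)=a_l\cdot\gamma_l(s).$$

The function $g_l$ bends only at the *knots* $s=j/(n+1)$, $1\le j\le n$. Its graph over $[0,1]$ joins the following values by straight segments:

$$\begin{array}{c|cccccccc} t&0&1&2&3&4&5&\cdots&n+1\\ \hline g_l&1&0&0&1&0&1&\cdots&0\text{ or }1\end{array}$$

We need three facts.

**(a)** $g_l$ maps $[0,1]$ onto $[0,1]$. It sends $0$, $1$ and every knot into $\{0,1\}$.

**(b)** Let $s\in[0,1]$. If $s\in\{0,1\}$ or $0<g_l(s)<1$, then $s$ is not a knot and $g_l'(s)\ne0$.

**(c)** For $0<c<1$, the vectors $\gamma_l(s)$ with $s\in[0,1]$ and $g_l(s)=c$ span $\mathbb R^n$.

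Facts (a) and (b) are read off the table. The only flat piece is $1\le t\le2$, and it misses both endpoints because $n\ge2$.

For (c), the equation $g_l=c$ has one solution in each of the $n$ intervals $t\in(0,1),(2,3),\dots,(n,n+1)$. At the $j$th solution, the last nonzero coordinate of $\gamma_l$ is the $j$th. These $n$ vectors form a triangular basis.

**The network.** Let $a_0=e_1\in\mathbb R^{n_0}$, and let $\mathbf 1\in\mathbb R^{n_m}$ be the all-ones vector. Define $\theta^*$ by

$$W^l=(n_l+1)\begin{pmatrix}-1\\1\\\vdots\\1\end{pmatrix}a_{l-1}^{\mathsf T},\quad b^l=\begin{pmatrix}1\\-2\\\vdots\\-n_l\end{pmatrix}\quad(1\le l<m),\qquad W^m=\mathbf 1a_{m-1}^{\mathsf T},\quad b^m=\mathbf 1. \tag{1}$$

We use only inputs in the cube $K=[0,1]^{n_0}$. At $\theta^*$, put $s_l=a_l\cdot h^l$. Then

$$s_0=x_1,\qquad h^l=\gamma_l(s_{l-1}),\quad s_l=g_l(s_{l-1})\quad(1\le l<m),\qquad z^m=(1+s_{m-1})\mathbf 1 .$$

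By (a), each $s_l$ maps $K$ onto $[0,1]$. In particular, the output preactivations are positive on $K$. Moreover, for $0\le l<m$ and $0<c<1$,

$$\{h^l(x):x\in K,\ s_l(x)=c\}\ \text{ spans }\ \mathbb R^{n_l}. \tag{2}$$

For $l\ge1$ this is (c). For $l=0$ the set contains $ce_1$ and $ce_1+e_i$ for all $i\ge2$.

## 4. The lower bound

Call $x\in K$ *regular* if no preactivation vanishes at $(\theta^*,x)$. Near such a point $f$ is a polynomial in $(\theta,x)$, so regular inputs are smooth for $\theta^*$.

Given a direction $\dot\theta=(\dot W^l,\dot b^l)_l$ in parameter space, a dot denotes the derivative at $\theta^*$ in that direction, with the input held fixed. Suppose that

$$\dot b^1=0,\ \dots,\ \dot b^{m-1}=0,\qquad\text{and}\qquad \dot f(x)=0\ \text{ for every regular }x. \tag{3}$$

**It suffices to show that $\dot\theta=0$.** Indeed, consider the gradients of the output coordinates at regular inputs, taken with respect to the $d$ parameters other than the hidden biases. If (3) forces $\dot\theta=0$, then no nonzero vector of $\mathbb R^d$ is orthogonal to all these gradients. Hence some $d$ of them are linearly independent. Their inputs form a finite set $Z$ with $\operatorname{rank}\mathbf JE_Z(\theta^*)\ge d$, and part 1 gives equality.

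**Lemma.** *Assume (3), and let a hidden preactivation $z=z^l_j$ vanish at $(\theta^*,x)$, where $x\in K$. Then $x$ is a limit of regular inputs, and $\dot z(x)=0$.*

*Proof.* At $x$, the number $s_{l-1}$ is the knot $j/(n_l+1)$. By (a), a knot is sent into $\{0,1\}$, and once the sequence $s_0,s_1,\dots$ enters $\{0,1\}$ it stays there. Therefore

$$s_0,\dots,s_{l-1}\in(0,1),\qquad s_l,\dots,s_{m-1}\in\{0,1\}.$$

So (b) applies in every hidden layer $k\ne l$: the point $s_{k-1}$ is not a knot of $g_k$, and $g_k'(s_{k-1})\ne0$. The neurons of layer $l$ have distinct knots, so $z$ is the only preactivation that vanishes at $x$.

Near $(\theta^*,x)$, every other ReLU therefore acts as the identity or as zero. There the first output coordinate has the form

$$f_1=P+Q\,\sigma(z),$$

where $P$, $Q$ and $z$ are polynomials in the parameter and the input, and $Q$ is the derivative of $f_1$ with respect to the activation $h^l_j$. By the chain rule, at $(\theta^*,x)$,

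$$\frac{\partial z}{\partial x_1}=\pm(n_l+1)\prod_{k=1}^{l-1}g_k'(s_{k-1})\ne0,\qquad Q=(a_l)_j\prod_{k=l+1}^{m-1}g_k'(s_{k-1})\ne0 .$$

Since $0<x_1<1$, the inputs $x+\delta e_1$ with small $\delta\ne0$ lie in $K$. They are regular, and $z$ changes sign with $\delta$. At these inputs, (3) gives

$$\dot P=0\quad\text{where }z<0,\qquad\qquad \dot P+\dot Q\,z+Q\,\dot z=0\quad\text{where }z>0 .$$

Let $\delta\to0$ from each side and subtract. This gives $Q\dot z=0$ at $x$, so $\dot z(x)=0$. ∎

**Proof that $\dot\theta=0$.** We take the layers in order. Suppose $\dot\theta$ vanishes in all layers before $l$. Moving in the direction $\dot\theta$ then leaves $h^{l-1}$ unchanged, so

$$\dot z^l(x)=\dot W^lh^{l-1}(x)+\dot b^l .$$

*If $l<m$,* then $\dot b^l=0$ by (3). By the Lemma, row $j$ of $\dot W^l$ annihilates $h^{l-1}(x)$ for every $x\in K$ with $s_{l-1}(x)=j/(n_l+1)$. These vectors span $\mathbb R^{n_{l-1}}$ by (2). Hence $\dot W^l=0$.

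*If $l=m$,* then $\dot W^mh^{m-1}(x)+\dot b^m=\dot f(x)=0$ at every regular $x$. Regular inputs are dense in $K$ by the Lemma, so $\dot W^mh^{m-1}+\dot b^m$ vanishes on all of $K$. Now $h^{m-1}$ takes the value $0$ on $K$: at $x=0$ if $m=1$, and otherwise wherever $s_{m-2}$ is the first knot of $g_{m-1}$. Hence $\dot b^m=0$, and then $\dot W^m=0$ by (2).

Thus $\dot\theta=0$, which proves part 2. A narrowing architecture has $n_l>n_m\ge1$ in every hidden layer, so the last assertion of the Theorem follows. ∎

## 5. Remarks

**An example.** For the architecture $(3,2,1)$ we have $d=9$, and (1) is the network

$$x\mapsto\sigma\big(1+\sigma(1-3x_1)+\sigma(3x_1-2)\big).$$

Its derivatives with respect to the eight weights and the output bias are the nine linearly independent functions

$$x_i\,[x_1<\tfrac13],\quad x_i\,[x_1>\tfrac23]\quad(i=1,2,3),\qquad \sigma(1-3x_1),\quad\sigma(3x_1-2),\quad1,$$

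where brackets denote indicator functions.

**An open set of maximizers.** The set $Z$ in Section 4 has at most $d$ points. For $\theta$ near $\theta^*$, the preactivations at these points stay nonzero, and a nonzero minor of order $d$ stays nonzero. So $\dim_{\rm fun}=d$ on a neighbourhood of $\theta^*$.

**Affine output.** The Theorem and its proof also hold if the output is $z^m$ instead of $\sigma(z^m)$. The scaling symmetry is the same, and the two networks agree near $\{\theta^*\}\times K$. This recovers the dimension formula of [GM].

**Width one.** The hypothesis in part 2 cannot simply be dropped. The architecture $(1,1,1,1,1)$ has $d=5$ but functional dimension $4$ [GLMW, Theorem 9.1].

## References

[CJM] N. Carlini, M. Jagielski and I. Mironov, *Cryptanalytic extraction of neural network models*, CRYPTO 2020.

[DSX] R. Deng, G. Shen and T. Xiong, *Sharp covering-number bounds for feedforward ReLU networks via parameter symmetries*, arXiv:2611.15300 (2026).

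[GLMW] J. E. Grigsby, K. Lindsey, R. Meyerhoff and C. Wu, *Functional dimension of feedforward ReLU neural networks*, arXiv:2209.04036 (2022, revised 2025).

[GLR] J. E. Grigsby, K. Lindsey and D. Rolnick, *Hidden symmetries of ReLU networks*, ICML 2023; arXiv:2306.06179.

[GM] M. Grillo and G. Montúfar, *Most ReLU networks admit identifiable parameters*, arXiv:2605.03601 (2026).

[MPCB] G. Montúfar, R. Pascanu, K. Cho and Y. Bengio, *On the number of linear regions of deep neural networks*, NIPS 2014.

[PL] M. Phuong and C. H. Lampert, *Functional vs. parametric equivalence of ReLU networks*, ICLR 2020.

[RK] D. Rolnick and K. P. Kording, *Reverse-engineering deep ReLU networks*, ICML 2020.

[T] M. Telgarsky, *Benefits of depth in neural networks*, COLT 2016.
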